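\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{\mathbb H}
\newcommand{\U}{\mathbb U}
\newcommand{\G}{\mathcal G}
\newcommand{\tH}{\widetilde H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}

\begin{document}

\title[Fractional singularities at a single time]{Fractional singularities of a single element of a semigroup of holomorphic self-maps of the unit disc}
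\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\phi_t)$ be a one-parameter semigroup in the unit disc. For every boundary point, every order and every single time $t>0$, we give a necessary and sufficient condition on the infinitesimal generator for $\phi_t$ to have a regular fractional singularity. This completes a theorem of Bracci and Gumenyuk, which needs two times for positive orders. Two further kinds of singularities of the generator appear: regularly varying ones at the ends of contact arcs, and logarithmic ones with a periodic modulation at super-repulsive fixed points. We deduce that the set of singular times has one of exactly five forms. At super-repulsive fixed points we also give a necessary and sufficient Euclidean condition on the image of the K\oe nigs function for all times to be singular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

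A continuous one-parameter semigroup $(\phi_t)$ of holomorphic self-maps of the unit disc $\D$ can be studied through the maps $\phi_t$, through the \textsl{infinitesimal generator} $G$, defined by $\partial_t\phi_t=G\circ\phi_t$, or through the \textsl{K\oe nigs function} $h$, which linearizes it. Much of the boundary theory consists in passing from one description to another; see the monograph \cite{BCD}. The model result is that a single map $\phi_t$, $t>0$, has a regular fixed point at $x\in\partial\D$ if and only if $G(z)/(z-x)$ has a finite angular limit at $x$ \cite{CDP}. Throughout the paper, $(\phi_t)$ is not a group and $\tau\in\overline\D$ is its Denjoy\,--\,Wolff point.

Bracci and Gumenyuk \cite{BG} studied the fractional counterpart of this result. We say that $G$, respectively $\phi_t$, has a \textsl{regular singularity of order $\alpha$} at $x\in\partial\D$ if
\[
\angle\lim_{z\to x}\frac{G(z)}{(1-\overline xz)^\alpha},\qquad\text{respectively}\qquad \angle\lim_{z\to x}\phi_t'(z)(1-\overline xz)^\alpha ,
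\]
exists in $\C^*:=\C\setminus\{0\}$. We allow $\alpha=0$. Since $\phi_t$ is bounded and univalent, its possible orders lie in $[-1,1)$. By \cite[Theorem~1.1]{BG}, $G$ has a regular singularity of order $\alpha\in[-1,1)\setminus\{0\}$ at $x$ if and only if $\phi_t$ has one for all $t>0$ with at most one exception. It suffices to test one time if $\alpha<0$, and two times, with the same order, if $\alpha>0$. The case $\alpha=-1$ goes back to \cite{BCDpoles}. Examples in \cite{BG} show that the exceptional time can occur and that one time is not enough for $\alpha>0$.

This leaves open what a regular singularity of a single map $\phi_t$ says about $G$, and for which sets of times such singularities can occur. We answer both questions, with no assumption on the point, the time or the order.

We need some notation. The \textsl{life-time} of $x\in\partial\D$ is
\[
T(x):=\sup\{t\ge0:\phi_t(x)\in\partial\D\},
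\]
where $\phi_t(x)$ is the angular limit. If $0<T(x)<+\infty$, the trajectory of $x$ sweeps out an open arc from $x$ to $x_1:=\phi_{T(x)}(x)$, and $G$ extends holomorphically across this arc \cite{BG}. Let $\sigma(s)$ and $\sigma_1(s)$ be the values of $|G|$ at the points of the arc at distance $s$ along it from $x$ and from $x_1$, respectively. A positive function $\sigma$ is \textsl{regularly varying} at $0$, with index $\rho$, if $\sigma(ks)/\sigma(s)\to k^\rho$ as $s\to0^+$ for every $k>0$. Next, put
\[
\G(\xi):=\frac{G(z)}{z-x},\qquad\text{where } z=(1-e^{-\xi})x,\quad \xi\ge0 .
\]
Finally, for $\kappa\in(0,1)$, a \textsl{$\kappa$-profile} is a continuous non-decreasing function $m:(0,+\infty)\to(0,+\infty)$ such that $m(\kappa s)=\kappa\,m(s)$ for all $s$. Thus $m(s)/s$ is a periodic function of $\log s$.

\begin{theorem}\label{main}
Let $x\in\partial\D$, $t>0$, $\alpha\in[-1,1)$ and $\kappa:=1-\alpha$. Then $\phi_t$ has a regular singularity of order $\alpha$ at $x$ if and only if one of the following mutually exclusive conditions holds:
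\begin{itemize}
\item[(a)] $t\ne T(x)$ and $G$ has a regular singularity of order $\alpha$ at $x$;
\item[(b)] $t=T(x)$, $\alpha\ge0$, the function $\sigma_1$ is regularly varying at $0$, and $s^\alpha\sigma_1(s^\kappa)/\sigma(s)$ has a finite positive limit as $s\to0^+$;
\item[(c)] $\alpha=0$ and $G(z)/(z-x)$ has a finite angular limit at $x$;
\item[(d)] $\alpha>0$ and there is a $\kappa$-profile $m$ with $\int_\kappa^1ds/m(s)=t$ such that
\begin{equation}\label{mean}
c:=\lim_{\xi\to+\infty}\frac1{m(\xi)}\int_0^\xi\big(\G(s)-m(s)\big)\,ds\quad\text{exists in }\C .
\end{equation}
\end{itemize}
The point $x$ is not fixed in cases {\rm(a)} and {\rm(b)}, it is a regular fixed point in case {\rm(c)}, and it is a super-repulsive (that is, non-regular) fixed point in case {\rm(d)}. In case {\rm(d)} one has $\G(\xi)\sim m(\xi)$, $|\Im c|\le\pi/2$ and
\[
\angle\lim_{z\to x}\frac{1-\overline x\phi_t(z)}{(1-\overline xz)^\kappa}=e^{\alpha c}.
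\]
Every pair formed by a $\kappa$-profile $m$ and a number $c$ with $|\Im c|\le\pi/2$ occurs for some semigroup.
\end{theorem}

Case (a) rests on the argument of \cite{BG}, and case (c) is the theorem of \cite{CDP}. Our contribution is cases (b) and (d), and with them the completeness of the list. No regularity of $G$ is assumed: both the regular variation in (b) and the periodic structure in (d) are forced by the behaviour of one map.

Let $E(x)$ be the set of all $t>0$ such that $\phi_t$ has a regular singularity, of any order, at $x$, and let $\alpha(t)$ be this order.

\begin{corollary}\label{times}
The set $E(x)$ is one of
\[
\emptyset,\qquad \{T(x)\},\qquad (0,+\infty)\setminus\{T(x)\},\qquad \{t_0,2t_0,3t_0,\dots\},\qquad (0,+\infty),
\]
and all five possibilities occur. The second and third require $0<T(x)<+\infty$. The fourth occurs only at super-repulsive fixed points, and then $\alpha(nt_0)=1-\kappa_0^n$ for some $\kappa_0\in(0,1)$. If $x$ is super-repulsive and $E(x)=(0,+\infty)$, then $\alpha(t)=1-e^{-\lambda t}$ for some $\lambda>0$.
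\end{corollary}

The last situation can be recognized from the Euclidean geometry of $h(\D)$. Put
\begin{align*}
H&:=h, & \Omega&:=h(\D) &&\text{if }\tau\in\partial\D,\\
H&:=(\log h)/G'(\tau), & \Omega&:=\{w:e^{G'(\tau)w}\in h(\D)\} &&\text{if }\tau\in\D,
\end{align*}
with any branch of the logarithm near $x$. In both cases $H'=1/G$ and $\Omega+t\subset\Omega$ for $t\ge0$. If $x\ne\tau$ is a boundary fixed point, then $\Re H(z)\to-\infty$ as $z\to x$. Hence, for each $s\in\R$, one component $I(s)=(v_-(s),v_+(s))$ of $\{v\in\R:-s+iv\in\Omega\}$ contains $\Im H(z)$ for all $z$ near $x$. These intervals decrease with $s$. Set
\[
\vartheta(s):=v_+(s)-v_-(s),\qquad v_*:=\lim_{s\to+\infty}v_+(s).
\]

\begin{theorem}\label{alltimes}
Let $x\neq\tau$ be a boundary fixed point of $(\phi_t)$ and let $\lambda>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi_t$ has a regular singularity of order $1-e^{-\lambda t}$ at $x$ for every $t>0$;
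\item[(ii)] this holds for two values of $t$ with irrational ratio;
\item[(iii)] $\frac1\xi\int_0^\xi(\G(s)-\lambda s)\,ds$ has a finite limit as $\xi\to+\infty$;
\item[(iv)] $Be^{-\lambda H(rx)}-\log\frac1{1-r}$ has a finite limit as $r\to1^-$, for some $B\in\C^*$;
\item[(v)] there are $s_0\in\R$ and $B>0$ such that $\vartheta(s_0)<+\infty$ and both
\[
\int_{s_0}^s\frac{du}{\vartheta(u)}-Be^{\lambda s}\qquad\text{and}\qquad\frac{v_+(s)-v_*}{\vartheta(s)}
\]
have finite limits as $s\to+\infty$.
\end{itemize}
\end{theorem}

One explicit semigroup satisfying (i) appears at the end of \cite[Section~5]{BG}. For generating functions of branching processes, M\"ohle and Vetter \cite{MV} derived the radial asymptotics corresponding to (i) from the convergence of $\G(\xi)-\lambda\xi$. For general semigroups that condition is not necessary (Example~\ref{EXmean}). Periodic perturbations of solutions of Abel's equation are classical in the theory of regular iteration; see Szekeres \cite{Sz}. The integral in (v) and the length--area method behind it come from Ahlfors \cite{Ah} and Warschawski \cite{Wa}, but we assume no smoothness of $\partial\Omega$. For a recent potential-theoretic characterization of super-repulsive fixed points, see \cite{BCDnew}.

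The paper is organized as follows. Section~\ref{Sprel} collects known facts. Section~\ref{Scontact} treats points which are not fixed, and Section~\ref{Ssuper} treats super-repulsive fixed points, completing the proofs of Theorem~\ref{main} and Corollary~\ref{times}. In Section~\ref{Sgeom} we prove a geometric criterion for every H\"older continuous profile and deduce Theorem~\ref{alltimes}.

\section{Preliminaries}\label{Sprel}

\subsection{Boundary trajectories}
A \textsl{contact arc} is an open arc of $\partial\D$ across which $G$ extends holomorphically as a tangent vector field without zeros. In the next proposition, (i) and (ii) are in \cite[Sections~2 and~3]{Gu} and \cite[Section~2]{BG}, (iii) is in \cite{CDP}, and (iv) is \cite[Theorem~1.2]{BG} together with its proof.

\begin{proposition}\label{known}
Let $x\in\partial\D$.
\begin{itemize}
\item[(i)] The angular limits $\phi_t(x)$ and $h(x)\in\C\cup\{\infty\}$ exist. The map $t\mapsto\phi_t(x)$ is continuous, and $\phi_s(\phi_t(x))=\phi_{s+t}(x)$.
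\item[(ii)] The point $x$ is fixed by one $\phi_t$, $t>0$, if and only if it is fixed by all of them, if and only if $h(x)=\infty$. If $x\ne\tau$ is fixed, then $\Re H(z)\to-\infty$ as $z\to x$.
\item[(iii)] For each $t>0$, $x$ is a fixed point of $\phi_t$ with finite angular derivative if and only if $G(z)/(z-x)$ has a finite angular limit at $x$. This is the case if $x=\tau$.
\item[(iv)] If $x$ is not fixed and $T(x)>0$, then $t\mapsto\phi_t(x)$ maps $(0,T(x))$ homeomorphically onto a contact arc. Conversely, if the initial point of a contact arc is not fixed, its trajectory runs through the whole arc.
\end{itemize}
\end{proposition}

\subsection{The half-plane model}\label{SSmodel}
Let $x\in\partial\D\setminus\{\tau\}$ and $\Ha:=\{\Re w>0\}$. Choose a covering map $\chi:\Ha\to\D\setminus\{\tau\}$ with
\[
\chi(w)=x\big(1-w+O(w^2)\big)\qquad(w\to0)
\]
as follows. If $\tau\in\partial\D$, let $\chi$ be a M\"obius map with $\chi(\infty)=\tau$. If $\tau\in\D$, let $\chi$ be the composition of $e^{-kw}$, for a suitable $k>0$, with an automorphism of $\D$.

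By the Berkson\,--\,Porta formula \cite{BP} and \cite[Proposition~2.1]{Gu}, the function $P:=(G\circ\chi)/\chi'$ has positive real part. It generates a semigroup $(\Phi_t)$ in $\Ha$ with Denjoy\,--\,Wolff point $\infty$, and $\chi\circ\Phi_t=\phi_t\circ\chi$. Moreover, $H\circ\chi$ extends to a conformal map $\tH$ of $\Ha$ onto $\Omega$, with
\[
\tH'=1/P,\qquad \tH\circ\Phi_t=\tH+t .
\]
Conversely, every holomorphic function with positive real part generates a semigroup in $\Ha$. Since $\chi$ is conformal at the finite points of $\partial\Ha$, it preserves regular singularities and their orders.

\subsection{Two remarks on conformal maps}

\begin{remark}\label{integrate}
Let $\kappa=1-\alpha>0$. Then $\phi_t$ has a regular singularity of order $\alpha$ at $x$ if and only if $(\phi_t(z)-\phi_t(x))/(1-\overline xz)^\kappa$ has an angular limit in $\C^*$. One implication follows by integration along segments, and the other from Cauchy's estimate. If $\phi_t(x)\in\partial\D$, this forces $\kappa\le1$, because $\phi_t(\D)\subset\D$.
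\end{remark}

\begin{remark}\label{koebe}
Let $\varphi$ be univalent in $\{|z-z_0|<d\}$ and $0<\varepsilon\le1$. By Koebe's theorem, every $w$ with $|w-\varphi(z_0)|<\varepsilon d\,|\varphi'(z_0)|/4$ has its preimage in $\{|z-z_0|<\varepsilon d\}$. We use this to pass from approximate to exact solutions of Abel's equation.
\end{remark}

\section{Singularities at points which are not fixed}\label{Scontact}

\begin{proposition}\label{nonfixed}
Each of the conditions {\rm(a)} and {\rm(b)} implies that $x$ is not fixed. If $x$ is not fixed, then $\phi_t$ has a regular singularity of order $\alpha$ at $x$ if and only if {\rm(a)} or {\rm(b)} holds.
\end{proposition}

\begin{proof}
Under (a), $1/G$ is integrable along the radius near $x$, so $h(x)$ is finite. Under (b), $T(x)$ is finite. In both cases $x$ is not fixed. From now on assume that $x$ is not fixed, and write $T:=T(x)$.

\step1{the case $t\ne T$} We follow \cite{BG}. If $t<T$, then $\phi_t(x)$ lies on a contact arc. If $t>T$, then $\phi_t(x)\in\D$, and $\phi_t(x)\ne\tau$ by univalence. In both cases $G$ is holomorphic and non-zero at $\phi_t(x)$. Hence $\phi_t'G=G\circ\phi_t$ has an angular limit in $\C^*$ at $x$, which gives the assertion.

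\step2{normalization for $t=T$} After a rotation, a dilation and possibly a reflection, we may take the model of Section~\ref{SSmodel} in the upper half-plane $\U$, with $\Im P>0$, with $x$ and $x_1$ corresponding to $0$ and $1$, and with $P>0$ on $(0,1)$. Then $\tH(1)-\tH(0)=T$, the limits being taken along $(0,1)$.

By reflection, $P(w)$ and $q(w):=P(1-w)$ extend to the plane cut along $(-\infty,0]$ and $[1,+\infty)$, with arguments in $(-\pi,\pi)$. Therefore $wP'/P$ and $wq'/q$ are bounded near $0$ in every sector $|\arg w|\le\pi-\varepsilon$. Hence every sequence $\rho\to0^+$ has a subsequence along which $P(\rho w)/P(\rho)$ and $q(\rho w)/q(\rho)$ converge locally uniformly in $\C\setminus(-\infty,0]$. The limit functions $P_*$ and $q_*$ have no zeros and are positive on $(0,+\infty)$. The maximum principle for bounded harmonic functions gives
\begin{equation}\label{args}
0\le\arg P_*(w)\le\arg w,\qquad -\arg w\le\arg q_*(w)\le0\qquad(w\in\U).
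\end{equation}

The bounds on the logarithmic derivatives also give $\sigma(s)\sim k_1P(k_2s)$ and $\sigma_1(s)\sim k_3q(k_4s)$ with constants $k_j>0$. Condition (b) makes both functions regularly varying, so these constants are irrelevant. We may thus replace $\sigma,\sigma_1$ in (b) by $P,q$.

\step3{{\rm(b)} is necessary} Suppose that $1-\Phi_T(w)\sim s(w):=be^{-i\beta}w^\kappa$ non-tangentially, with $b>0$. Since $\Phi_T(\U)\subset\U$, we can take $\kappa\pi\le\beta\le\pi$. In particular $\alpha\ge0$, and $s(w)\to0$ non-tangentially in the lower half-plane. From $P\circ\Phi_T=\Phi_T'P$ we get
\begin{equation}\label{match}
q(s(w))\sim\kappa b\,e^{i(\pi-\beta)}w^{\kappa-1}P(w).
\end{equation}
Replace $w$ by $\rho w$ and let $\rho\to0$. For every limit function $q_*$ there is a limit function $P_*$, and conversely, such that
\[
\arg q_*(s(w))=\pi-\beta+(\kappa-1)\arg w+\arg P_*(w)\pmod{2\pi},\qquad w\in\U .
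\]
The left side lies in $[0,\pi]$. By \eqref{args}, the right side tends to $\pi-\beta$ as $\arg w\to0$, uniformly in $|w|$. So $\arg q_*$ is a bounded harmonic function in the sector $-\beta<\arg s<0$, with boundary values $\pi-\beta$ and $0$ on the two sides. Hence
\[
q_*(s)=s^{-\gamma},\qquad \gamma:=\pi/\beta-1,
\]
and then $P_*(w)=w^{1-\kappa(1+\gamma)}$. Since the limit functions are unique, $q$ and $P$ are regularly varying, and $|q(s)|\sim q(|s|)$, $|P(w)|\sim P(|w|)$ in sectors. Taking absolute values in \eqref{match} gives (b).

\step4{{\rm(b)} is sufficient} Let $-\gamma$ be the index of $q$, and put $\kappa':=\kappa(1+\gamma)$. By (b), $P$ is regularly varying with index $1-\kappa'$. By the identity principle the limit functions are $s^{-\gamma}$ and $w^{1-\kappa'}$, so \eqref{args} gives $\gamma\ge0$ and $0<\kappa'\le1$.

Karamata's theorem \cite[Section~1.5]{BGT} states that $\int_0^s\varphi\sim s\varphi(s)/(\rho+1)$ if $\varphi$ is regularly varying at $0$ with index $\rho>-1$. Applying it on the positive axis and then integrating along circular arcs, we obtain in sectors
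\[
\tH(w)-\tH(0)\sim\frac{w}{\kappa'P(w)},\qquad \tH(1)-\tH(1-s)\sim\frac{s}{(1+\gamma)q(s)} .
\]
Put $\beta:=\pi/(1+\gamma)\in[\kappa\pi,\pi]$ and $s=s(w):=be^{-i\beta}w^\kappa$. As $w=|w|e^{i\theta}\to0$ non-tangentially in $\U$,
\[
\frac{w}{P(w)}\sim e^{i\kappa'\theta}\frac{|w|}{P(|w|)},\qquad
\frac{s}{q(s)}\sim-b^{1+\gamma}e^{i\kappa'\theta}\frac{|w|^\kappa}{q(|w|^\kappa)} .
\]
By (b), we can therefore choose $b>0$ so that
\[
\tH(1-s)=\tH(w)+T+o\big(|s\,\tH'(1-s)|\big).
\]
The distance from $1-s$ to $\partial\U$ is comparable to $|s|$. Remark~\ref{koebe} gives $\Phi_T(w)=1-s+o(|s|)$, and Remark~\ref{integrate} finishes the proof.
\end{proof}

\begin{example}\label{EXarc}
Let $\alpha\in(0,1)$ and $\ell(w):=\log(1+1/w)=\int_0^1du/(w+u)$. Both $w\ell(w)$ and $\ell(1-w)$ map $\U$ into itself. Hence
\[
P_j(w):=\big(w\,\ell(w)^j\big)^\alpha+\ell(1-w)^\alpha-\ell(1)^\alpha,\qquad j=0,1,
\]
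generate semigroups in $\U$. They are positive on $(0,1)$, and as $w\to0$,
\[
P_j(w)\sim w^\alpha\Big(\log\frac1{|w|}\Big)^{j\alpha},\qquad P_j(1-w)\sim\Big(\log\frac1{|w|}\Big)^{\alpha}.
\]
So $0$ is not fixed, and $P_j$ does not extend across $1$. By Proposition~\ref{known}(iv), the life-time of $0$ is $T=\int_0^1ds/P_j(s)<+\infty$.

For $j=0$, (a) holds at all times $t\ne T$, while (b) fails for every order. Thus $E(0)=(0,+\infty)\setminus\{T\}$. For $j=1$, (b) holds with order $\alpha$, while (a) fails for every order. Thus $E(0)=\{T\}$.
\end{example}

\section{Singularities at super-repulsive fixed points}\label{Ssuper}

\subsection{The strip model}
Let $x\in\partial\D\setminus\{\tau\}$. We transfer the model of Section~\ref{SSmodel} to the strip $S:=\{\zeta=\xi+i\theta:|\theta|<\pi/2\}$ by setting
\[
g(\zeta):=e^\zeta P(e^{-\zeta}),\qquad K(\zeta):=-\tH(e^{-\zeta}),\qquad\Psi_t(\zeta):=-\log\Phi_t(e^{-\zeta}).
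\]
Then $K$ is univalent and
\begin{equation}\label{strip}
K'=1/g,\qquad K\circ\Psi_t=K-t,\qquad g\circ\Psi_t=\Psi_t'\,g,\qquad|\arg g(\zeta)-\theta|<\pi/2 .
\end{equation}
A relation holds \textsl{in substrips} if it holds as $\xi\to+\infty$, uniformly for $|\theta|\le\pi/2-\delta$, for each $\delta>0$. Since $\arg g$ is bounded, $g'/g$ is bounded in substrips.

We use the Nevanlinna representation
\[
P(w)=aw+ib+\int_\R\Big(\frac1{w-iy}-\frac{iy}{1+y^2}\Big)d\nu(y),
\]
where $a\ge0$, $b\in\R$, $\nu\ge0$ and $\int d\nu/(1+y^2)<+\infty$. It shows that
\[
M(\xi):=\Re g(\xi)=a+\int_\R\frac{d\nu(y)}{e^{-2\xi}+y^2}
\]
is positive and non-decreasing on $\R$. The point $z=(1-e^{-\xi})x$ corresponds to $\zeta=\xi+O(e^{-\xi})$, and hence
\begin{equation}\label{transfer}
\G(\xi)=g(\xi)\big(1+O(e^{-\xi})\big),\qquad H(z)=-K(\xi)+O(e^{-\xi}).
\end{equation}

Every $\kappa$-profile satisfies $m(\xi)\asymp\xi$ and $m(\xi+O(1))\sim m(\xi)$. We put
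\[
F(\xi):=\int_1^\xi\frac{ds}{m(s)},\qquad\text{so that}\qquad F(\xi)-F(\kappa\xi)=\int_\kappa^1\frac{ds}{m(s)}.
\]

\begin{lemma}\label{rep}
Suppose that $g(\xi)=O(\xi)$ as $\xi\to+\infty$. Then
\begin{equation}\label{mu}
g(\zeta)=a+\int_\R\frac{d\mu_+(\eta)}{1+ie^{\eta-\zeta}}+\int_\R\frac{d\mu_-(\eta)}{1-ie^{\eta-\zeta}}
\end{equation}
with positive measures $\mu_\pm$. Put $\mu:=\mu_++\mu_-$ and $D(\xi):=\int_\R\frac{d\mu(\eta)}{2\cosh(\xi-\eta)}$. Then, with an absolute constant $C_0$,
\begin{gather}
|\Im g(\xi)|\le D(\xi),\qquad |g'(\xi+i\theta)|\le\frac{D(\xi)}{1-|\sin\theta|},\label{D1}\\
\int_{-\infty}^\xi D(s)\,ds\le\frac\pi2M(\xi)+C_0D(\xi),\label{D2}\\
D(\xi)\le C_0\sum_{n\in\mathbb Z}e^{-|n|}\big(M(\xi+n+1)-M(\xi+n)\big).\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\nu([-u,u])\le2u^2M(\log\frac1u)=O(u^2\log\frac1u)$ as $u\to0^+$. So $\nu(\{0\})=0$ and $\int_{|y|<1}d\nu/|y|<+\infty$. Replacing $iy/(1+y^2)$ by $i/y$ in the Nevanlinna representation gives
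\[
P(w)=aw+ib'+\int_\R\frac{w}{1+iw/y}\,\frac{d\nu(y)}{y^2}.
\]
By dominated convergence, $P(u)\to ib'$ as $u\to0^+$. Since $P(u)=O(u\log\frac1u)$, we get $b'=0$. This is \eqref{mu}, where $\mu_\pm$ is the image of $d\nu/y^2$ on $\{\pm y>0\}$ under $\eta=-\log|y|$.

For real $y$ we have
\[
\frac1{1\pm ie^{y}}=\frac1{1+e^{2y}}\mp\frac{i}{2\cosh y},\qquad|1\pm ie^{y-i\theta}|^2\ge(1+e^{2y})(1-|\sin\theta|),
\]
which gives \eqref{D1}. Next,
\[
\int_{-\infty}^y\frac{ds}{2\cosh s}=\arctan e^y=\frac{\pi/2}{1+e^{-2y}}+O\Big(\frac1{\cosh y}\Big),
\]
which gives \eqref{D2}. Finally, the real part of \eqref{mu} shows that $\mu([\xi,\xi+1])$ is at most a constant times $M(\xi+1)-M(\xi)$. This gives \eqref{D3}.
\end{proof}

The next lemma translates \eqref{mean} into an expansion of the K\oe nigs function.

\begin{lemma}\label{taub}
Let $m$ be a $\kappa$-profile and $c\in\C$. Then \eqref{mean}, with this value of $c$, is equivalent to each of the conditions
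\begin{gather}
\int_0^\xi(g-m)\,ds=c\,m(\xi)+o(\xi),\label{gmean}\\
K(\xi)=C+F(\xi)+\frac{c}{m(\xi)}+o(1/\xi)\quad\text{for some }C\in\C.\label{Kexp}
\end{gather}
These conditions imply that $g(\zeta)\sim m(\xi)$ in substrips and that $|\Im c|\le\pi/2$.
\end{lemma}

\begin{proof}
Assume any one of the three conditions. Put $\epsilon:=-1$ in case \eqref{Kexp}, and $\epsilon:=1$ otherwise. Let $\xi_n\to+\infty$. Passing to a subsequence, $g(\,\cdot+\xi_n)/g(\xi_n)$ converges locally uniformly in $S$ to a zero-free function $g_*$ with $g_*(0)=1$. Taking increments over $[\xi_n,\xi_n+y]$ in the assumed condition, we get
\[
\Big(\frac{g(\xi_n)}{m(\xi_n)}\Big)^{\epsilon}\Big(\int_0^yg_*(s)^\epsilon\,ds+o(1)\Big)\to y\qquad\text{for every }y>0 .
\]
Choosing $y$ small shows that the first factor has a limit $k$. Then $k\int_0^yg_*^\epsilon=y$ for all $y>0$, so $g_*\equiv1$ and $k=1$. Thus $g(\zeta)\sim m(\xi)$ in substrips. By \eqref{transfer}, it follows that \eqref{mean} and \eqref{gmean} are equivalent.

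Lemma~\ref{rep} now applies. Since $M(\xi+1)-M(\xi)=o(\xi)$, we have $D(\xi)=o(\xi)$ by \eqref{D3}. Hence $\int_0^\xi D\le\frac\pi2m(\xi)+o(\xi)$ by \eqref{D2}. By \eqref{D1}, the total variation of $g$ on $[0,\xi]$ is $O(\xi)$, and \eqref{gmean} forces $|\Im c|\le\pi/2$.

Put $R(\xi):=\int_0^\xi(g-m)\,ds-c\,m(\xi)$ and $Q:=K-F-c/m$. These functions are continuous and locally of bounded variation, and
\[
dQ=-\frac{dR}{gm}+\frac{c\,(g-m)}{gm^2}\,dm .
\]
On $[\xi,2\xi]$, the last term has total mass $o(1/\xi)$. On the same interval, $gm$ and its variation are $O(\xi^2)$, while $1/(gm)$ and its variation are $O(\xi^{-2})$. We now integrate by parts. If $R=o(\xi)$, then the oscillation of $Q$ on $[\xi,2\xi]$ is $o(1/\xi)$, and summation over dyadic intervals gives $Q=C+o(1/\xi)$. If $Q=C+o(1/\xi)$, then the oscillation of $R$ on $[\xi,2\xi]$ is $o(\xi)$, and so $R=o(\xi)$.
\end{proof}

\subsection{The criterion for a single time}

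\begin{proposition}\label{single}
Let $t>0$, $\kappa\in(0,1)$ and $c\in\C$, and put $L(\zeta):=\kappa(\zeta+c)-c$. Then
\begin{equation}\label{affine}
\Psi_t(\zeta)=L(\zeta)+o(1)\quad\text{in substrips}
\end{equation}
if and only if \eqref{Kexp} holds for a $\kappa$-profile $m$ with $\int_\kappa^1ds/m(s)=t$.
\end{proposition}

\begin{proof}
If $|\Im c|\le\pi/2$, then $L$ maps each substrip into a substrip.

Assume first \eqref{Kexp}. By Lemma~\ref{taub}, $|\Im c|\le\pi/2$ and $K'(\zeta)\sim1/m(\xi)$. Therefore, in substrips,
\[
K(\zeta)=C+F\big(\Re(\zeta+c)\big)+\frac{i\,\Im(\zeta+c)}{m(\Re(\zeta+c))}+o(1/\xi).
\]
Since $L(\zeta)+c=\kappa(\zeta+c)$, this gives
\[
K(L(\zeta))=K(\zeta)-t+o(1/\xi)=K(\Psi_t(\zeta))+o(1/\xi).
\]
As $|K'(L(\zeta))|\asymp1/\xi$, Remark~\ref{koebe} yields \eqref{affine}.

Assume now \eqref{affine}. Since $\Psi_t(S)\subset S$, we have $|\Im c|\le\pi/2$. Also $\Psi_t'\to\kappa$ in substrips, so \eqref{strip} and the boundedness of $g'/g$ give
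\begin{equation}\label{gL}
g(L(\zeta))\sim\kappa\,g(\zeta)\quad\text{in substrips}.
\end{equation}
We cannot simply iterate this relation, because for $|\Im c|=\pi/2$ the orbits of $L$ leave every substrip. We use convexity instead.

\step1{$\arg g\to0$ in substrips} Let $\omega(\theta):=\limsup_{\xi\to+\infty}\arg g(\xi+i\theta)$. Then $\omega(\theta)=\sup_v\sup_{\xi\in\R}v(\xi+i\theta)$, where $v$ runs over the locally uniform limits of $\arg g(\,\cdot+\xi_n)$ with $\xi_n\to+\infty$. These limits are bounded harmonic functions in $S$. By the three lines theorem, $\omega$ is convex. Being bounded, it extends continuously to $[-\pi/2,\pi/2]$.

In each substrip $|\arg g|$ stays below a constant less than $\pi$. So \eqref{gL} implies $\arg g(L(\zeta))-\arg g(\zeta)\to0$, and hence
\[
\omega\big(\kappa(\theta+\Im c)-\Im c\big)=\omega(\theta).
\]
Iterating this identity shows that $\omega$ is the constant $\omega(-\Im c)$. By \eqref{strip}, $\omega(\theta)\le\theta+\pi/2$ for all $\theta$, so this constant is at most $0$. In the same way, the lower limit of $\arg g(\xi+i\theta)$ is a constant which is at least $\theta-\pi/2$ for all $\theta$, hence at least $0$. So all the limits $v$ vanish, as claimed.

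It follows that $g'/g\to0$ in substrips. Together with \eqref{gL}, this gives
\[
g(\zeta)\sim M(\xi),\qquad M(\xi+O(1))\sim M(\xi),\qquad M(\kappa\xi)\sim\kappa M(\xi).
\]
In particular, $M(\xi)\to+\infty$.

\step2{construction of the profile} Put $Y(\xi):=K(\xi)-c/M(\xi)$. By \eqref{affine} and Step~1,
\[
K(\xi)-t=K(\Psi_t(\xi))=K(\kappa\xi)+\frac{(\kappa-1)c+o(1)}{\kappa M(\xi)} .
\]
Hence $Y(\xi)-Y(\kappa\xi)=t+o(1/M(\xi))$. Moreover, $K(\xi)-K(\kappa\xi)\to t$, while
\[
K(\xi)-K(\kappa\xi)\sim\int_{\kappa\xi}^\xi\frac{ds}{M(s)}\asymp\frac{\xi}{M(\xi)} .
\]
So $M(\xi)\asymp\xi$, and the errors $o(1/M)$ are summable along geometric progressions. Consequently the limit $Y_*(\xi):=\lim_n\big(Y(\kappa^{-n}\xi)-nt\big)$ exists for all $\xi>0$, and
\[
Y_*(\xi)-Y_*(\kappa\xi)=t,\qquad Y(\xi)=Y_*(\xi)+o(1/\xi).
\]
The function
\[
F_*(\xi):=Y_*(\xi)-Y_*(1)=\lim_{n\to\infty}\int_1^\xi\frac{\kappa^{-n}\,ds}{M(\kappa^{-n}s)}
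\]
is real, and it is concave because $M$ is non-decreasing. Also
\[
F_*(\xi\pm1)-F_*(\xi)=Y(\xi\pm1)-Y(\xi)+o(1/\xi)\sim\pm1/M(\xi).
\]
By concavity, both one-sided derivatives of $F_*$ are asymptotic to $1/M(\xi)$. After multiplication by $\xi$, they are invariant under $\xi\mapsto\xi/\kappa$. So they are positive and equal everywhere, and the concave function $F_*$ is of class $C^1$.

Thus $m:=1/F_*'$ is a $\kappa$-profile, $F=F_*$, and $\int_\kappa^1ds/m=t$. Since $M\sim m$, the relation $Y=Y_*+o(1/\xi)$ is \eqref{Kexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{nonfixed} covers the points which are not fixed. At a fixed point only orders $\alpha\ge0$ are possible, by Remark~\ref{integrate}. By Proposition~\ref{known}(iii), condition (c) holds exactly when $x$ is fixed and $\phi_t$ has a regular singularity of order $\alpha=0$ there.

Let $\alpha>0$. If $x=\tau$, then $\phi_t$ has order $0$ at $x$, and \eqref{mean} fails because $\G$ is bounded. So let $x\ne\tau$. By Remark~\ref{integrate}, $x$ is fixed and $\phi_t$ has a regular singularity of order $\alpha$ there if and only if \eqref{affine} holds for some $c$. In that case $\Phi_t(w)\sim e^{\alpha c}w^\kappa$, and $x$ is super-repulsive. By Proposition~\ref{single} and Lemma~\ref{taub}, \eqref{affine} is equivalent to (d), and it implies $\G\sim m$ and $|\Im c|\le\pi/2$.

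It remains to realize a given pair $(m,c)$. Let $\mu_\pm$ be positive measures, not both zero, with supports bounded below. Suppose that $n_\pm(\xi):=\mu_\pm((-\infty,\xi])$ satisfy $n_\pm(\xi)=O(\xi)$ and $n_\pm(\xi+1)-n_\pm(\xi)=o(\xi)$. Define $g$ by \eqref{mu} with $a=0$. Then $P(w):=w\,g(-\log w)$ is a superposition of the functions $(1/w\pm ie^\eta)^{-1}$. So it has positive real part and generates a semigroup.

The primitive of $(1\pm ie^{-y})^{-1}$ vanishing at $-\infty$ is
\[
\log(1\mp ie^y)=(y\mp i\pi/2)\,\mathbf 1_{\{y\ge0\}}+O(e^{-|y|}).
\]
Therefore
\begin{equation}\label{primitive}
\int_0^\xi g\,ds=\int_0^\xi(n_++n_-)\,ds-\frac{i\pi}2\big(n_+(\xi)-n_-(\xi)\big)+o(\xi).
\end{equation}
Extend $m$ by $0$ to $(-\infty,0]$ and take $n_\pm(\xi):=\big(\frac12\mp\frac1\pi\Im c\big)\,m(\xi+\Re c)$. Then \eqref{primitive} gives \eqref{gmean}. Conjugating by $\chi(w)=x(2-w)/(2+w)$, we obtain the required semigroup in $\D$.
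\end{proof}

\begin{proof}[Proof of Corollary~\ref{times}]
If $x$ is not fixed, then by (a) the set $E(x)$ contains either all times $t\ne T(x)$ or none of them. If $x$ is a regular fixed point, then $E(x)=(0,+\infty)$.

Let $x$ be super-repulsive with $E(x)\neq\emptyset$. We claim that the profile in (d) does not depend on $t\in E(x)$. Indeed, let a $\kappa$-profile $m$ and a $\kappa_1$-profile $m_1$ both be asymptotic to $\G$. The ratio $m_1(\kappa s)/m_1(s)$ tends to $\kappa$ and is invariant under $s\mapsto s/\kappa_1$, so it equals $\kappa$. Then $m_1/m$ tends to $1$ and is invariant under $s\mapsto s/\kappa$, so $m_1=m$. Consequently,
\begin{equation}\label{Eform}
E(x)=\Big\{\int_\kappa^1\frac{ds}{m(s)}:\ \kappa\in\Sigma,\ \kappa<1\Big\},\qquad\Sigma:=\{\kappa>0:m(\kappa s)\equiv\kappa\,m(s)\}.
\end{equation}
The set $\Sigma$ is a non-trivial closed multiplicative subgroup of $(0,+\infty)$. If it is generated by $\kappa_0<1$, then $E(x)=t_0\N$ with $t_0:=\int_{\kappa_0}^1ds/m$, and $\alpha(nt_0)=1-\kappa_0^n$. Otherwise $\Sigma=(0,+\infty)$. Then $m(s)=\lambda s$ for some $\lambda>0$, so $E(x)=(0,+\infty)$ and $\alpha(t)=1-e^{-\lambda t}$.

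Both cases occur, since all profiles do. For instance, $m(s)=ks\big(1+\varepsilon\sin(2\pi\log s/\log\kappa_0)\big)$, with $\varepsilon>0$ small and a suitable $k>0$, gives any prescribed $\kappa_0$ and $t_0$. The other three forms of $E(x)$ occur in Examples~\ref{EXarc} and~\ref{EXmean}.
\end{proof}

\begin{example}\label{EXmean}
The mean in \eqref{mean} cannot be replaced by either of the two natural pointwise conditions. In the construction above, take first $n_\pm(\xi)=\frac12(\lambda\xi+\sqrt\xi)$ for $\xi\ge0$, and $n_\pm=0$ for $\xi<0$. Then $g(\xi)\sim\lambda\xi$, so $x$ is a super-repulsive fixed point and the only candidate profile is $\lambda s$. By \eqref{primitive}, condition \eqref{gmean} fails, so $E(x)=\emptyset$.

Take next $\mu_\pm=\frac\lambda2\sum_{n\ge1}\delta_n$. By \eqref{primitive}, condition \eqref{gmean} holds with $m(s)=\lambda s$ and $c=-1/2$, so $E(x)=(0,+\infty)$. Here $g(\zeta)=\lambda\sum_{n\ge1}(1+e^{2(n-\zeta)})^{-1}$. As the integer $k$ tends to $+\infty$, the functions $g(\zeta+k)-\lambda(\zeta+k)$ converge to a periodic meromorphic function with a pole at $i\pi/2$. This limit is not constant, so $\G(\xi)-\lambda\xi$ has no limit.
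\end{example}

\section{Geometric criteria at super-repulsive fixed points}\label{Sgeom}

In this section $x\neq\tau$ is a boundary fixed point, and $I$, $v_\pm$, $v_*$, $\vartheta$ are as in the Introduction. For a profile $m$, let $f:\R\to(0,+\infty)$ be the inverse function of $F$.

\begin{theorem}\label{geom}
Let $m$ be a locally H\"older continuous $\kappa$-profile. Then \eqref{mean} holds if and only if there are $s_0,b\in\R$ such that $\vartheta(s_0)<+\infty$ and both
\begin{equation}\label{euclid}
\pi\int_{s_0}^s\frac{du}{\vartheta(u)}-f(s+b)\qquad\text{and}\qquad\frac{v_+(s)-v_*}{\vartheta(s)}
\end{equation}
have finite limits as $s\to+\infty$.
\end{theorem}

In the proofs we replace $\Omega$ by $\Omega^*:=-\Omega=K(S)$, which is invariant under translations to the left, and we replace $I(s)$ by $-I(s)$. This does not affect the condition: the first limit in \eqref{euclid} forces $\vartheta\to0$, and then the ratio is replaced by one minus itself. Now $\Gamma_s:=s+iI(s)$ is a vertical crosscut of $\Omega^*$. When it is bounded, we denote its midpoint by $p(s)$.

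\subsection{A distortion lemma}
The next lemma says that, for a monotone exponential horn with small steps, the error in Ahlfors' distortion theorem converges.

\begin{lemma}\label{horn}
Suppose that for some $\lambda,\varepsilon>0$ and all $s\ge s_0$,
\[
\vartheta(s)\asymp e^{-\lambda s},\qquad\vartheta(s)-\vartheta(s+e^{-\lambda s})=O\big(e^{-(\lambda+2\varepsilon)s}\big).
\]
Then there is $C\in\R$ such that
\[
K^{-1}(p(s))=\pi\int_{s_0}^s\frac{du}{\vartheta(u)}+C+o(1),\qquad K'\big(K^{-1}(p(s))\big)\sim\frac{\vartheta(s)}\pi .
\]
\end{lemma}

\begin{proof}
On $\R$ we have $\Re K'>0$, and $\Re K(\xi)\to+\infty$. So for large $s$ the curve $K(\R)$ crosses the line $\{\Re w=s\}$ exactly once, and transversally. The crossing point lies on $\Gamma_s$, because the rest of the curve to its right projects horizontally onto a connected subset of $\Omega^*\cap\{\Re w=s\}$.

The map $K$ has infinite angular limits at both ends of $S$. By Lindel\"of's theorem, the crosscut $\gamma_s:=K^{-1}(\Gamma_s)$ cannot end there. So it joins the two sides of $S$. The crosscuts $\gamma_s$ are disjoint, and they move to the right as $s$ increases. Put $X(s):=\Re K^{-1}(p(s))$.

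\step1{the crosscuts $\gamma_s$ are asymptotically vertical} For bounded real $y$, the intervals $I(s+y\vartheta(s))$ are nested and have length $(1+o(1))\vartheta(s)$. Their end-points correspond to points of $\partial\Omega^*$. Hence the domains $\Omega_s:=(\Omega^*-p(s))/\vartheta(s)$ converge to $\{|\Im w|<1/2\}$ in the kernel sense with respect to $0$. Let $\varphi_s:\Omega_s\to S$ be the conformal map with $\varphi_s(0)=0$ and $\varphi_s'(0)>0$. By Carath\'eodory's kernel theorem \cite[Section~1.4]{Po}, $\varphi_s(w)\to\pi w$ locally uniformly.

We recall a standard consequence of Beurling's projection theorem \cite[Chapter~III]{GM}. Let $\varphi$ map a domain conformally onto $\D$, and let $d$ be the distance from $\varphi^{-1}(0)$ to the boundary. Then a segment of length $l$ in the domain, with one end on the boundary, has an image of diameter $O(\sqrt{l/d})$. Apply this to short end pieces of the rescaled crosscut $\Gamma_{s+y\vartheta(s)}$. It follows that, for fixed $y$, the image of the whole crosscut under $\varphi_s$ converges to the segment $\overline S\cap\{\Re\zeta=\pi y\}$ in the Hausdorff metric.

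Write $K^{-1}(p(s)+\vartheta(s)w)=U_s(\varphi_s(w))$, where $U_s$ is an automorphism of $S$. For $\pm y>0$, the image crosscut just considered separates $0$ from $U_s^{-1}(\pm\infty)$. Since $y$ is arbitrary, $U_s^{-1}(\pm\infty)\to\pm\infty$. The automorphisms of $S$ fixing both ends are the real translations. Therefore $U_s-X(s)$ tends to the identity, uniformly on bounded subsets of $\overline S$. This gives the assertion about $K'$, and also
\[
K^{-1}(p(s))=X(s)+o(1),\qquad\sup_{\zeta\in\gamma_s}|\Re\zeta-X(s)|\to0 .
\]

In the remaining steps $s<s'$, and $o(1)$ refers to $s\to+\infty$, uniformly in $s'$.

\step2{the lower bound} Each $\gamma_u$ has length at least $\pi$. By the Cauchy\,--\,Schwarz inequality, $\int_{\Gamma_u}|(K^{-1})'|^2\,dv\ge\pi^2/\vartheta(u)$. We integrate over $s<u<s'$ and compare with the area of the part of $S$ between $\gamma_s$ and $\gamma_{s'}$. This gives
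\[
X(s')-X(s)\ge\pi\int_s^{s'}\frac{du}{\vartheta(u)}-o(1).
\]

\step3{the upper bound} Put $l(u):=e^{-(\lambda+\varepsilon)u}$ and
\[
\psi_\pm(u):=\frac1{l(u)}\int_u^{u+l(u)}v_\pm(y)\,dy,\qquad\psi:=\psi_+-\psi_- .
\]
Then $(\psi_-(u),\psi_+(u))\subset I(u)$ and $\psi(u)\ge\vartheta(u+l(u))$. The functions $\psi_\pm$ are locally Lipschitz. For large $u$ we have $-1<l'<0$, and differentiation gives, almost everywhere,
\[
0\le\mp\psi_\pm'(u)\le\frac{\vartheta(u)-\vartheta(u+l(u))}{l(u)}=O(e^{-\varepsilon u}).
\]
By monotonicity, for large integers $n$,
\[
\int_n^{n+1}\big(|\psi_+'|+|\psi_-'|\big)\,du\le\vartheta(n),\qquad\int_n^{n+1}(\vartheta-\psi)\,du\le l(n)\vartheta(n).
\]
Hence the non-negative function $(1+\psi_+'^2+\psi_-'^2)/\psi-1/\vartheta$ has integral $O(e^{-\varepsilon n})$ over $[n,n+1]$. In particular, it is integrable near $+\infty$.

On the domain $V:=\{u+iv:s<u<s',\ \psi_-(u)<v<\psi_+(u)\}\subset\Omega^*$, consider $W:=(v-\psi_-(u))/\psi(u)$. Then
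\[
\iint_V|\nabla W|^2\le\int_s^{s'}\frac{1+\psi_+'^2+\psi_-'^2}{\psi}\,du\le\int_s^{s'}\frac{du}{\vartheta(u)}+o(1).
\]
Each level curve of $W$ joins $\Gamma_s$ to $\Gamma_{s'}$. So, if $J$ is a vertical crosscut of $S$ lying between $\gamma_s$ and $\gamma_{s'}$, then $W\circ K$ takes every value in $(0,1)$ on $J\cap K^{-1}(V)$. The integral of $|\nabla(W\circ K)|$ over this set is therefore at least $1$, and the integral of its square is at least $1/\pi$. By conformal invariance of the Dirichlet integral,
\[
X(s')-X(s)\le\pi\int_s^{s'}\frac{du}{\vartheta(u)}+o(1).
\]
Steps~2 and~3 show that $X(s)-\pi\int_{s_0}^sdu/\vartheta$ converges, and Step~1 completes the proof.
\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{geom}]
Let $\beta\in(0,1]$ be a H\"older exponent of $m$. Put $t:=\int_\kappa^1ds/m$, and define $\lambda$ by $\kappa=e^{-\lambda t}$. Then $f(s+t)=f(s)/\kappa$ and $f'=m\circ f\asymp f\asymp e^{\lambda s}$. By scaling, for small $|y|$,
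\[
m(\xi+y\xi)=m(\xi)\big(1+O(|y|^\beta)\big),\qquad f'(s+y)=f'(s)\big(1+O(|y|^\beta)\big).
\]
In particular, Lemma~\ref{horn} applies as soon as
\begin{equation}\label{width}
\vartheta(s)=\frac{\pi}{f'(s)}\big(1+O(e^{-\varepsilon's})\big)\quad\text{for some }\varepsilon'>0 .
\end{equation}

\step1{sufficiency} Adding a real constant to $H$, we may assume that $b=0$. The non-decreasing function $\pi/\vartheta$ lies between the backward and forward difference quotients of its primitive. Taking the step $e^{-\lambda s/2}$ and using the first limit in \eqref{euclid}, we obtain \eqref{width} with $\varepsilon'=\lambda\beta/2$.

By Lemma~\ref{horn}, $K^{-1}(p(s))=f(s)-c_1+o(1)$ for some $c_1\in\R$. Put $\xi:=f(s)-c_1$. Then $\vartheta(s)\sim\pi/m(\xi)$, and the lemma also gives $K(\xi)=p(s)+o(1/\xi)$. Here
\[
\Re p(s)=s=F(\xi+c_1)=F(\xi)+\frac{c_1}{m(\xi)}+o(1/\xi).
\]
By the second limit in \eqref{euclid}, $\Im p(s)=v_*+c_2/m(\xi)+o(1/\xi)$ for some $c_2\in\R$. So \eqref{Kexp} holds with $c=c_1+ic_2$, and Lemma~\ref{taub} gives \eqref{mean}.

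\step2{necessity} By Lemma~\ref{taub}, \eqref{gmean} and \eqref{Kexp} hold. Adding a constant to $H$, we may assume that $C=0$ in \eqref{Kexp}. By \eqref{gmean}, $\int_0^\xi M=\int_0^\xi m+O(\xi)$. Since $M$ is monotone, difference quotients with step $\sqrt\xi$ give $M(\xi)=m(\xi)+O(\xi^{1-\beta/2})$.

Put $\delta:=\xi^{-\beta/6}$. Then $D(\xi)=O(\delta^3\xi)$ by \eqref{D3}. By \eqref{D1}, in the rectangle $|\Re\zeta-\xi|\le1$, $|\Im\zeta|\le\pi/2-\delta$ we have $g(\zeta)=m(\xi)(1+O(\delta))$, and hence
\[
K(\zeta)=K(\xi)+\frac{\zeta-\xi+O(\delta)}{m(\xi)} .
\]
Let $s:=\Re K(\xi)$. The image of the right side of the rectangle is connected, contains $K(\xi+1)$, and lies in $\{\Re w>s\}$. So its horizontal projection to the line $\{\Re w=s\}$ is contained in $\Gamma_s$. This bounds $I(s)$ from inside.

By Koebe's theorem, there are points of $\partial\Omega^*$ within distance $O(\delta/\xi)$ of the images of the two left corners of the rectangle. These points lie in $\{\Re w<s\}$, and the horizontal rays going from them to the right miss $\Omega^*$. This bounds $I(s)$ from outside. Together, the two bounds give
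\begin{equation}\label{ends}
v_\pm(s)=\Im K(\xi)\pm\frac{\pi}{2m(\xi)}+O(\delta/\xi).
\end{equation}

By \eqref{Kexp}, $f(s)=\xi+\Re c+o(1)$ and $\Im K(\xi)=(\Im c+o(1))/m(\xi)$. So \eqref{ends} yields \eqref{width}, $v_*=0$ and $v_+(s)/\vartheta(s)\to\frac12+\frac1\pi\Im c$. It also yields $p(s)=K(\xi)+o(1/\xi)$. By Remark~\ref{koebe},
\[
K^{-1}(p(s))=\xi+o(1)=f(s)-\Re c+o(1).
\]
Comparison with Lemma~\ref{horn} gives the first limit in \eqref{euclid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alltimes}]
The function $m(s)=\lambda s$ is a $\kappa$-profile for every $\kappa\in(0,1)$, with $F(\xi)=\lambda^{-1}\log\xi$ and $f(s)=e^{\lambda s}$. Condition (iii) is \eqref{mean} for this profile, so it implies (i) by Theorem~\ref{main}. Clearly (i) implies (ii). If (ii) holds, then the group $\Sigma$ in \eqref{Eform} is not cyclic, so the profile is linear. The prescribed orders show that its slope is $\lambda$, and (iii) follows.

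For this profile, \eqref{Kexp} reads $e^{\lambda(K(\xi)-C)}=\xi+c+o(1)$. By \eqref{transfer} and Lemma~\ref{taub}, (iii) is thus equivalent to (iv). By Theorem~\ref{geom}, it is equivalent to (v).
\end{proof}

\begin{example}
The domain
\[
\Omega:=\Big\{u+iv:\ |v|<\frac{e^u}{2-\sin u}\Big\}
\]
is invariant under translations to the right, so it is the image of the K\oe nigs function of a semigroup. Let $x$ be the fixed point corresponding to its left end. Then $\pi/\vartheta=f_0'$, where
\[
f_0(s):=\pi e^s\Big(1+\frac{\sin s-\cos s}4\Big)
\]
is increasing and convex. The function $m:=f_0'\circ f_0^{-1}$ is a smooth $e^{-2\pi}$-profile, and the corresponding function $f$ is a translate of $f_0$. By Theorem~\ref{geom}, \eqref{mean} holds. By \eqref{Eform}, $t\in E(x)$ exactly when $f_0(s+t)/f_0(s)$ is constant. So $\phi_t$ has a regular singularity at $x$ if and only if $t\in2\pi\N$.
\end{example}

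\begin{remark}
H\"older continuity of the profile is used only to make the errors in Lemma~\ref{horn} summable. It is not assumed in Theorem~\ref{main}, and it is automatic in Theorem~\ref{alltimes}. We do not claim the Euclidean criterion \eqref{euclid} for profiles that are merely continuous.
\end{remark}

\end{document}
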